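\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Q{\operatorname{\mathbb Q}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\eps{\varepsilon}
\newcommand\vp{\mathbf p}
\newcommand\vq{\mathbf q}
\newcommand\indic[1]{\boldsymbol1\{#1\}}
\newcommand\av[1]{\langle#1\rangle}
\newcommand\Bigav[1]{\Bigl\langle#1\Bigr\rangle}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Hidden Words: A Short Proof]
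{A Short Proof of Asymptotic Normality for Long Hidden Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hidden pattern matching, subsequences, central limit theorem,
second moment}

\begin{document}

\begin{abstract}
Janson and Szpankowski proved that the number of occurrences of a pattern of
length $m=o(n^{1/3})$ as a subsequence of a random text of length $n$ is
asymptotically normal, with an explicit variance, and that $m=o(n^{1/2})$
suffices when the letter frequencies of the pattern are atypical. We give a
short proof of both theorems. It replaces the orthogonal decomposition of the
count by one elementary identity and a union bound. As a by-product, averaging
the identity over the pattern extends asymptotic normality for random patterns
from $m=o(n^{2/5})$ to the conjectured range $m=o(n^{2/3})$.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

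A pattern $w=w_1\dotsm w_m$ is \emph{hidden} in a text $\xi_1\dotsm\xi_n$ if it
can be obtained from the text by deleting letters. Let $Z$ be the number of
ways to do so. For a random text, $Z$ governs the mutual information of the
deletion channel \cite{DSV,JP}, and there the patterns of interest grow with
the text.

For a fixed pattern and a memoryless source, Flajolet, Szpankowski and Vall\'ee
\cite{FSV} showed that $Z$ is asymptotically normal; see also \cite{Janson} for
a treatment by $U$-statistics. Janson and Szpankowski \cite{JS} extended this to
all patterns of length $m=o(n^{1/3})$. They reached $m=o(n^{1/2})$ for patterns
with atypical letter frequencies, and $m=o(n^{2/5})$ for random patterns. Their
proof, the only one we know, constructs the full Hoeffding decomposition of $Z$.
It computes the coefficients of all $m$ random components as products of
binomial coefficients, bounds the variance of each component, and sums these
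bounds to show that the linear component dominates.

In this paper we prove their main results, Theorems \ref{T1} and \ref{T2} below,
without the decomposition. Let
\begin{equation}\label{F}
  F(y_1,\dots,y_n):=\prod_{i=1}^n y_i-1-\sum_{i=1}^n(y_i-1)
\end{equation}
be the error made in linearizing a product at $(1,\dots,1)$. The nonlinear part
of $Z/\E Z$ is an average of such errors, one for each placement of the pattern.
The point is that the covariance of two of these errors is again a value of $F$.
This value is zero unless the two placements share at least two positions, and
such pairs are so rare that the crudest bound disposes of them. The whole proof
is in Section~\ref{Sproof}, and the only substantial result it quotes is the
central limit theorem for independent bounded summands.

Several ingredients are old. Comparing a statistic with its linear projection,
and sorting pairs of index sets by the size of their intersection, go back to
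Hoeffding \cite{Hoeffding}; intersecting pairs also give the variance for fixed
patterns in \cite{FSV}. Our linear term is that of \cite{JS}. So are the two
ideas for bounding its variance from below, namely to look at the beginning of
the text and to average over positions \cite[Lemmas 3.6 and 3.9]{JS}, although
the first is reduced here to a union bound.

Since our identity is exact, it can also be averaged over a random pattern.
In Section~\ref{Srandom}, which is not needed for the two main theorems, we use
this to reach $m=o(n^{2/3})$, as predicted in \cite[Section 5]{JS}.

\section{Main Results}

\subsection{Problem formulation and notation}

Let $\cA$ be a finite alphabet with at least two letters. The letters
$\xi_1,\dots,\xi_n$ of the text are independent, with $\P(\xi_i=a)=p_a>0$ for
$a\in\cA$. The vector $\vp=(p_a)_{a\in\cA}$ is fixed, while the pattern
$w\in\cA^m$ and its length $m\in[n]:=\{1,\dots,n\}$ may depend on $n$. Limits
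are as $n\to\infty$. Put
\[
  p_w:=\prod_{j=1}^m p_{w_j},\qquad
  b:=\max_{a\in\cA}p_a^{-1}\ge2,\qquad
  \theta:=\frac mn .
\]
A \emph{placement} is a set $\ga=\{\ga_1<\dots<\ga_m\}\subseteq[n]$, and $Z$
counts the placements with $\xi_{\ga_j}=w_j$ for all $j$. Thus
$\E Z=\binom nm p_w$. Finally, as in \cite{JS}, let
\begin{equation}\label{sigma}
  \sigma_1^2:=\sum_{i=1}^n\sum_{a\in\cA}p_a^{-1}
  \Biggl(\sum_{j:\,w_j=a}\binom{i-1}{j-1}\binom{n-i}{m-j}\Biggr)^2
  -n\binom{n-1}{m-1}^2 .
\end{equation}

\subsection{General results}

The first two statements are Theorems 2.6 and 2.7 of \cite{JS}.

\begin{theorem}\label{T1}
If $m=o(n^{1/3})$, then, for arbitrary patterns $w$,
\begin{equation}\label{clt}
  \frac{Z-\binom nm p_w}{p_w\sigma_1}\dto N(0,1)
  \qquad\text{and}\qquad
  \Var Z\sim p_w^2\sigma_1^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $q_a:=|\{j:w_j=a\}|/m$ and $\vq:=(q_a)_{a\in\cA}$. If $m=o(n^{1/2})$ and
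$\liminf\|\vq-\vp\|>0$ in the Euclidean norm, then \eqref{clt} holds.
\end{theorem}

The third widens the range $m=o(n^{2/5})$ of \cite[Corollary 4.4]{JS}.

\begin{theorem}\label{T3}
Let $W=W_1\dotsm W_m$ have independent letters with distribution $\vp$. If
$m\to\infty$ and $m=o(n^{2/3})$, then there are sets $\cG_n\subseteq\cA^m$ with
$\P(W\in\cG_n)\to1$ such that \eqref{clt} holds for every choice of patterns
$w\in\cG_n$.
\end{theorem}

\section{Analysis and Proofs}\label{Sproof}

We write $Z/\E Z-1=S+R$, where $S$ is a sum of independent variables. We then
bound $\E R^2$ from above and $\E S^2$ from below.

\subsection{Linearization}

Let $\ga$ and $\gb$ be independent uniformly random placements. We write $\Q$ for
probabilities and $\av{\cdot}$ for averages over them, keeping $\P$ and $\E$ for
the letters. A given set of $k$ positions lies in $\gb$ with probability
$\frac mn\cdot\frac{m-1}{n-1}\dotsm\frac{m-k+1}{n-k+1}\le\theta^k$. Define
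\[
  Y_{\ga,i}:=
  \begin{cases}
    p_{w_j}^{-1}\indic{\xi_i=w_j}, & i=\ga_j,\\
    1, & i\notin\ga,
  \end{cases}
  \qquad Y_\ga:=(Y_{\ga,1},\dots,Y_{\ga,n}).
\]
For fixed $\ga$, the variable $Y_{\ga,i}$ is a function of $\xi_i$ with mean $1$
and values in $[0,b]$. Since $Z/\E Z=\av{\prod_iY_{\ga,i}}$, the definition
\eqref{F} gives
\begin{equation}\label{split}
  \frac{Z}{\E Z}-1=S+R,\qquad
  S:=\sum_{i=1}^nS_i,\quad S_i:=\av{Y_{\ga,i}-1},\quad R:=\av{F(Y_\ga)}.
\end{equation}

\subsection{The remainder}

\begin{lemma}\label{LR}
Let $t_i=t_i(\ga,\gb):=\E[Y_{\ga,i}Y_{\gb,i}]$ and $\lambda:=bm^2/n$. Then
\begin{equation}\label{key}
  \E R^2=\av{F(t_1,\dots,t_n)}\le\lambda^2e^\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Write $F(Y_\ga)=P_\ga-L_\ga$, with $P_\ga:=\prod_iY_{\ga,i}-1$ and
$L_\ga:=\sum_i(Y_{\ga,i}-1)$. Since the letters are independent,
\begin{equation}\label{four}
  \E P_\ga P_\gb=\prod_it_i-1,\qquad
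  \E P_\ga L_\gb=\E L_\ga P_\gb=\E L_\ga L_\gb=\sum_i(t_i-1).
\end{equation}
Hence $\E[F(Y_\ga)F(Y_\gb)]=F(t_1,\dots,t_n)$, and averaging gives the equality.

Let $K:=|\ga\cap\gb|$. We have $0\le t_i\le b$, and $t_i=1$ unless
$i\in\ga\cap\gb$. So $F(t_1,\dots,t_n)$ vanishes when $K\le1$, and is always at
most $b^K+K\le2b^K$. A union bound over the $k$-subsets of $\ga$ gives
$\Q(K=k)\le\binom mk\theta^k\le(m^2/n)^k/k!$. Thus
$\E R^2\le2\sum_{k\ge2}\lambda^k/k!\le\lambda^2e^\lambda$.
\end{proof}

\subsection{The linear term}

Let
\[
  \pi(i,j):=\Q(\ga_j=i\mid i\in\ga)
  =\frac{\binom{i-1}{j-1}\binom{n-i}{m-j}}{\binom{n-1}{m-1}},
  \qquad
  r_i(a):=\sum_{j:\,w_j=a}\pi(i,j).
\]
Thus $r_i$ is the distribution of the letter that a random placement through $i$
requires there. As $\Q(i\in\ga)=\theta$, we have
$S_i=\theta\bigl(r_i(\xi_i)/p_{\xi_i}-1\bigr)$. These variables are independent
and centred, $|S_i|\le b\theta$, and
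\begin{equation}\label{s}
  s^2:=\E S^2
  =\theta^2\sum_{i=1}^n\sum_{a\in\cA}\frac{(r_i(a)-p_a)^2}{p_a}
  =\binom nm^{-2}\sigma_1^2 .
\end{equation}
For the last equality, note that the inner sum is $\sum_ar_i(a)^2/p_a-1$ and
that $\binom{n-1}{m-1}=\theta\binom nm$.

\begin{lemma}\label{LS}
For every pattern,
\[
  s^2\ge\frac{1}{8b^3}\cdot\frac mn
  \qquad\text{and}\qquad
  s^2\ge\|\vq-\vp\|^2\,\frac{m^2}{n}.
\]
\end{lemma}

\begin{proof}
Given $i\in\ga$, each earlier position lies in $\ga$ with probability at most
$\theta$, so $r_i(w_1)\ge\pi(i,1)\ge1-(i-1)\theta$. Also $p_{w_1}\le1-1/b$.
Hence $r_i(w_1)-p_{w_1}\ge1/(2b)$ for the first $\lceil1/(2b\theta)\rceil\le n$
values of $i$, and these terms contribute at least $\theta/(2b)^3$ to \eqref{s}.

Next, $\sum_i\theta\pi(i,j)=1$ for each $j$, so $\sum_ir_i(a)=nq_a$. By the
Cauchy--Schwarz inequality, $\sum_i(r_i(a)-p_a)^2\ge n(q_a-p_a)^2$, and \eqref{s}
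gives the second bound.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

We claim that \eqref{clt} holds whenever
\begin{equation}\label{crit}
  m=o(n)\qquad\text{and}\qquad \E R^2=o(s^2).
\end{equation}
Indeed, Lemma~\ref{LS} gives $|S_i|/s\le b\theta/s=O(\theta^{1/2})\to0$ uniformly
in $i$. Lindeberg's condition therefore holds trivially, and $S/s\dto N(0,1)$.
Since $R/s\to0$ in $L^2$, the variable $(S+R)/s$ has the same limit law, and its
second moment tends to $1$. By \eqref{split} and \eqref{s}, this variable is
$(Z-\E Z)/(p_w\sigma_1)$, which proves the claim.

In both theorems $\lambda\to0$, so $\E R^2=O(m^4/n^2)$ by Lemma~\ref{LR}. By
Lemma~\ref{LS}, the ratio $\E R^2/s^2$ is then $O(m^3/n)=o(1)$ in
Theorem~\ref{T1}, and $O(m^2/n)=o(1)$ in Theorem~\ref{T2}. \qed

\section{A Special Case: Random Patterns}\label{Srandom}

We now prove Theorem~\ref{T3}. Write $\rho(w)$ and $s^2(w)$ for the values of
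$\E R^2$ and $s^2$ at the pattern $w$, and let
\[
  d:=|\cA|,\qquad \eps:=\theta\sqrt m=m^{3/2}/n,\qquad
  J:=|\{j:\ga_j=\gb_j\}|.
\]
Positive constants $c$ and $C$ depend only on $\vp$ and may change from line to
line.

Averaging over the pattern will replace the overlap $K$ by the smaller overlap
$J$. For uniform binary letters, the corresponding formula for the second moment
of $Z$ is used by Jeong and Pernice \cite{JP}, who study $m$ proportional to $n$.
We bound $J$ by counting collisions of two random walks, as is customary for
directed polymers; compare \cite{AKQ}.

\begin{lemma}\label{LJ}
If $m\le n/2$, then $\bigl\langle\binom Jk\bigr\rangle\le(C\eps)^k$ for
$1\le k\le m$.
\end{lemma}

\begin{proof}
Let $T_g$ be the time of the $g$th success in independent trials with success
probability $\theta$, so that
$\P(T_g=x)=\theta\P\bigl(\Bin(x-1,\theta)=g-1\bigr)$. We first check that
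\begin{equation}\label{local}
  \P(T_{m+1}=n+1)\ge c\theta/\sqrt m,\qquad
  \max_x\P(T_g=x)\le C\theta/\sqrt g\quad(g\ge1).
\end{equation}
By Stirling's formula, $\P\bigl(\Bin(N,u/N)=u\bigr)$ is within constant factors
of $\bigl(u(1-u/N)\bigr)^{-1/2}$ for integers $0<u<N$. This gives the first
bound. The second is trivial for $g=1$; otherwise put $u:=g-1$ and $N:=x-1$. If
$N\ge3u/2$, then
$\P(\Bin(N,\theta)=u)\le\P(\Bin(N,u/N)=u)\le C/\sqrt u$. If $N<3u/2$, then
$N\theta\le3u/4$, and Chebyshev's inequality gives
$\P(\Bin(N,\theta)=u)\le16/u$. This proves \eqref{local}.

Fix $0=j_0<j_1<\dots<j_k<j_{k+1}=m+1$, and let $g_l:=j_{l+1}-j_l$. Given
$T_{m+1}=n+1$, the set $\{T_1,\dots,T_m\}$ is a uniform placement. Since $(T_g)$
has independent, identically distributed increments, \eqref{local} shows that
$(\ga_{j_1},\dots,\ga_{j_k})$ takes any given value with probability at most
\begin{equation}\label{atom}
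  C^{k+1}\theta^k\sqrt m\,\prod_{l=0}^kg_l^{-1/2}.
\end{equation}
Conditioning on $\gb$, we see that \eqref{atom} also bounds the probability that
$\ga_{j_l}=\gb_{j_l}$ for $1\le l\le k$. Now sum over $j_1,\dots,j_k$. One of the
$k+1$ gaps $g_l$ is at least $m/(k+1)$, and it is determined by the others. Hence
\[
  \Bigav{\binom Jk}
  \le C^{k+1}\theta^k(k+1)^{3/2}\Bigl(\sum_{g=1}^mg^{-1/2}\Bigr)^k
  \le(C\eps)^k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By assumption $\eps\to0$; we take $n$ large. Let
$h(x,y):=p_x^{-1}\indic{x=y}$, a symmetric function with
\begin{equation}\label{h}
  \E h(x,W_j)=1\quad(x\in\cA),\qquad \E h(W_j,W_j)=d.
\end{equation}
For the pattern $W$, we have $t_i=h(W_j,W_k)$ when $i=\ga_j=\gb_k$.

We begin with the remainder. Fix $\ga$ and $\gb$. As $i$ increases through
$\ga\cap\gb$, both $j$ and $k$ increase strictly, so the letter $W_{\max(j,k)}$
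in $t_i$ occurs in no earlier factor. Integrating out the factors from last to
first with \eqref{h}, we get $\E\prod_it_i=d^J$. Also
$\E\sum_i(t_i-1)=(d-1)J$. By the equality in \eqref{key} and Lemma~\ref{LJ},
\begin{equation}\label{rho}
  \E\rho(W)=\av{d^J-1-(d-1)J}
  =\sum_{k=2}^m(d-1)^k\Bigav{\binom Jk}\le C\eps^2 .
\end{equation}

We turn to the linear term. Let
\[
  G_{jk}:=\Q(\ga_j=\gb_k)=\theta^2\sum_{i=1}^n\pi(i,j)\pi(i,k),
  \qquad \tau:=\sum_{j=1}^mG_{jj}.
\]
By \eqref{four} and \eqref{h},
\[
  s^2(W)=\sum_{j,k}G_{jk}\bigl(h(W_j,W_k)-1\bigr),
  \qquad \E s^2(W)=(d-1)\tau .
\]
The bounded variables $h(W_j,W_k)$, $j\le k$, are pairwise uncorrelated. Indeed,
two of them are either both diagonal, and then independent, or one is
off-diagonal and contains a letter absent from the other, and then \eqref{h}
applies. The matrix $G$ is symmetric, its row sums are $\Q(\ga_j\in\gb)=\theta$,
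and $0\le G_{jk}\le(G_{jj}+G_{kk})/2$. Therefore
\[
  \Var s^2(W)\le C\sum_{j,k}G_{jk}^2\le C\theta\tau .
\]
Each $\pi(i,\cdot)$ is a shifted hypergeometric distribution with $m-1$ draws, so
its variance is at most $m/4$. By Chebyshev's inequality it gives mass at least
$3/4$ to a set of at most $3\sqrt m$ integers, and so
$\sum_j\pi(i,j)^2\ge c/\sqrt m$ by the Cauchy--Schwarz inequality. (This step is
taken from the proof of \cite[Theorem 4.3]{JS}.) Thus
$\tau\ge c\theta^2n/\sqrt m=c\eps$, and
\begin{equation}\label{conc}
  \E s^2(W)\ge c\eps,\qquad
  \frac{\Var s^2(W)}{(\E s^2(W))^2}\le\frac{C\theta}{\tau}
  \le\frac{C}{\sqrt m}\to0 .
\end{equation}

Let $\cG_n$ be the set of $w$ with $\rho(w)\le\eps^{3/2}$ and
$s^2(w)\ge\frac12\E s^2(W)$. Then $\P(W\in\cG_n)\to1$ by \eqref{rho},
\eqref{conc} and the inequalities of Markov and Chebyshev. On $\cG_n$ we have
$\rho(w)/s^2(w)\le C\eps^{1/2}\to0$, so \eqref{crit} holds.
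\end{proof}

\section{Concluding Remarks}

We end with two comments on the proof and one on what it leaves open.

\begin{remark}
By \eqref{four}, $\E[RS]=0$, and so $\Var(Z/\E Z)=s^2+\E R^2$. The variance
assertion in \eqref{clt} is therefore equivalent to $\E R^2=o(s^2)$. Every proof
of Theorem~\ref{T1} has to establish this comparison in some form, and
Section~\ref{Sproof} does little else.
\end{remark}

\begin{remark}
Lemmas \ref{LR} and \ref{LS} give the explicit bounds
$\E R^2/s^2\le8b^5e^\lambda m^3/n$ and $S_i^2/s^2\le8b^5m/n$. Hence
Theorem~\ref{T1} remains true when $\cA$ and $\vp$ depend on $n$, provided
$b^5m^3=o(n)$.
\end{remark}

For an arbitrary pattern we have not enlarged the range $m=o(n^{1/3})$. Nor do we
address the log-normal limits proposed in \cite[Conjecture 5.3]{JS} for longer
patterns.

\end{document}
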